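\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{facthm}{Factorization theorem}
\newtheorem*{vanthm}{Vanishing theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\wX}{\widetilde X}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\title[Generalized theta functions on a nodal curve]{Generalized theta functions on a nodal curve and gluing in codimension one}
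\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Generalized theta functions are the sections of determinant line bundles on moduli spaces of semistable vector bundles over a curve. One way to count them is to let the curve acquire a node and to induct on the genus. This needs two theorems. A factorization rule expresses the theta functions of the nodal curve through parabolic theta functions of its normalization, and the vanishing of $H^1$ keeps their number constant in the degeneration. Narasimhan and Ramadas \cite{NR} proved both in rank two, and Sun \cite{Su1} in all ranks. We give a short proof of Sun's theorems.

The statements need some notation.

\smallskip\noindent
(1) $X$ is an irreducible complex projective curve whose only singularity is a node $x_0$. The points over $x_0$ in the normalization $\pi:\wX\to X$ are $x_1,x_2$. The letter $C$ stands for either $X$ or a smooth connected projective curve, and $g$ for its arithmetic genus.

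\smallskip\noindent
(2) We fix integers $r,k\ge1$ and $d$, and a finite set $I$ of smooth points of $C$. Each $x\in I$ carries a non-increasing sequence $\nu(x)\in\Z^r$ with $\nu_1(x)-\nu_r(x)\le k$. Writing $|\nu|=\nu_1+\dots+\nu_r$, we require
\[
\sum_{x\in I}|\nu(x)|=k\,(d+r(1-g)).\tag{$*$}
\]
Let $r_1(x)<\dots<r_l(x)$ be the indices $j$ with $\nu_j(x)>\nu_{j+1}(x)$, let $d_1(x),\dots,d_l(x)$ be the corresponding differences, and put $\alpha_x=\nu_r(x)$. The number $l$ depends on $x$ and may be zero.

\smallskip\noindent
(3) A parabolic sheaf is a torsion free sheaf $F$ of rank $r$ and degree $d$ on $C$, together with flags of quotients $F_x\to Q_{x,l}\to\dots\to Q_{x,1}$, where $\dim Q_{x,i}=r_i(x)$. Let $\cU_C$ be the moduli space of those which are semistable for parabolic weights $a_i(x)/k$ with $a_{i+1}(x)-a_i(x)=d_i(x)$. Its theta bundle is given on families by
\[
\Theta=\lambda(F)^k\otimes\bigotimes_{x\in I}\Big((\det F_x)^{\alpha_x}\otimes\bigotimes_i(\det Q_{x,i})^{d_i(x)}\Big),
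\qquad \lambda(F)=\det R\Gamma(C,F)^{-1}.
\]

\smallskip\noindent
(4) Suppose the data are given on $X$. For integers $0\le\mu_r\le\dots\le\mu_1\le k$ put $\mu^*=(k-\mu_r,\dots,k-\mu_1)$. Adding $\nu(x_1)=\mu$ and $\nu(x_2)=\mu^*$ produces data on $\wX$, with the same $r,k,d$, which satisfy $(*)$. Their moduli space is $\cU^\mu_{\wX}$.

\smallskip
These are the spaces and line bundles of \cite[Theorem 4.1]{Su1} in other letters. The extra factor $(\det F_y)^\ell$ used there is obtained by including $y$ in $I$ and adding $(\ell,\dots,\ell)$ to $\nu(y)$.

\begin{facthm}
There is an isomorphism
\[
H^0(\cU_X,\Theta)\;\cong\bigoplus_{0\le\mu_r\le\dots\le\mu_1\le k-1}H^0(\cU^\mu_{\wX},\Theta).
\]
\end{facthm}

\begin{vanthm}
In every genus, $H^1(\cU_C,\Theta)=0$, both for $C$ smooth and for $C=X$.
\end{vanthm}

In \cite{Su1} the second theorem assumes $g\ge2$ for smooth curves and $g\ge3$ for $X$. Sun and Zhou \cite{SZ1,SZ2} removed these assumptions by adding Frobenius splitting to the results of \cite{Su1}. So the statements are known, and our contribution is the proof, which runs as follows.

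We work on the stack $\cM$ of all parabolic sheaves on $X$, and show that only its geometry in codimension one matters. Outside codimension four, its only singularities are two smooth branches crossing along a divisor, and its normalization is an open part of a Grassmann bundle $\cG$ over the stack of bundles on $\wX$. The divisor has two lifts $\sigma_1,\sigma_2$ to $\cG$. The theta functions on $\cU_X$ are the solutions of the single equation $\sigma_1^*s=\sigma_2^*s$ in
\[
H^0(\cG,\Theta)=\bigoplus_{0\le\mu_r\le\dots\le\mu_1\le k}H^0(\cU^\mu_{\wX},\Theta).
\]
For the grading by $|\mu|$, the two sides of the equation differ in degree by $k$. The equation is therefore triangular: the components with $\mu_1<k$ can be prescribed freely, and they determine the others. This gives the factorization, and it also embeds $H^1(\cU_X,\Theta)$ in $H^1(\cG^{ss},\Theta)$.

Semistability is handled by one inequality: among the limits of a one-parameter family, a semistable limit gives the smallest lattice in the theta line. It lets us extend sections, and classes in $H^1$, across the unstable locus. Both vanishing statements then reduce to one application of the Kawamata--Viehweg theorem on a smooth projective variety.

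The proofs in \cite{Su1}, surveyed in \cite{Su2} and used in \cite{SZ2}, construct a projective moduli space of generalized parabolic sheaves with torsion. They prove that this space and a chain of its subvarieties are normal with rational singularities, prove that a chain of subvarieties of $\cU_X$ is seminormal, and induct along the chains. The vanishing theorem also needs the dualizing sheaf of that singular space. None of these steps occurs here, and we do not reduce modulo $p$. Apart from textbook theorems we quote two results, both also taken as input in \cite{Su1}: the construction of $(\cU_C,\Theta)$ (Theorem \ref{T1.1}) and the local equations of $\cM$ (Theorem \ref{T3.1}).

Several ideas are borrowed. The Grassmann bundle is Bhosle's \cite{B}. The decomposition of its sections, the shift $k\mapsto k+2r$ and the use of the Jacobian in \S5 come from \cite{NR,Su1}. The closest relative of \S4 is the work of Kausz \cite{Ka}. He obtains a canonical factorization on a different stack, that of Gieseker bundles, by gluing on its normalization and projecting to some of the summands; this rests on his compactification of $GL_r$ and the cohomology of its boundary strata. The modifications in \S2 are Langton's \cite{La}, and poles of theta functions are computed along arcs in \cite{BG}. For smooth curves, Teleman \cite{Te} compares the cohomology of the stack of bundles with that of its semistable part in all degrees, using the Harder--Narasimhan strata. Adding parabolic points to raise a codimension is a known device; see \cite{HS,Su2,SZ1,ZZ}.

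Section 1 recalls the moduli spaces, and \S2 proves the inequality. Section 3 describes $\cM$ in codimension one. The two theorems are proved in \S4 (Theorem \ref{T4.1}) and \S5 (Theorem \ref{T5.1}).

\section{Moduli stacks and theta bundles}

Let $\cM$ be the stack of all parabolic sheaves on $C$ with the given data. It is algebraic and locally of finite type, and it is smooth and connected when $C$ is smooth. For a stack $\cN$ over $\cM$, we write $\Theta$ also for the pull-back of $\Theta$, and $\cN^{ss}$ for the preimage of the open substack $\cM^{ss}$ of semistable sheaves. Local statements about stacks are checked on smooth charts.

For a subsheaf $A\subset F$ of rank $a$, let $e_{x,i}(A)$ be the dimension of its image in $Q_{x,i}$, and put
\[
\begin{aligned}
w(A)&=\sum_x\Big(\alpha_xa+\sum_id_i(x)e_{x,i}(A)\Big)-k\chi(A)\\
&=\sum_{x,i}d_i(x)\Big(e_{x,i}(A)-\frac ar\,r_i(x)\Big)-k\Big(\deg A-\frac ar\,d\Big).
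\end{aligned}\tag{1.1}
\]
The two expressions agree by $(*)$, and $w(F)=0$. For saturated $A$ the second one equals $k(\frac ar\operatorname{pardeg}F-\operatorname{pardeg}A)$. Thus $F$ is semistable (stable) when $w(A)\ge0$ ($>0$) for all saturated $A$ with $0<a<r$.

If $F$ is semistable, then $w(A)\ge0$ for \emph{every} subsheaf $A$. Indeed, enlarging $A$ by length one at a point $x$ raises $\chi(A)$ by one and each $e_{x,i}(A)$ by at most one. Since $\sum_id_i(x)\le k$, saturation does not increase $w$.

\begin{theorem}[\cite{MS,NR,Pa}; see {\cite[Theorems 2.13 and 3.1]{Su2}}]\label{T1.1}
Assume $\sum_id_i(x)<k$ for all $x$. Then $\cM^{ss}=[\mathcal R^{ss}/GL_n]$ for a quasi-projective scheme $\mathcal R^{ss}$ whose good quotient $\cU_C$ exists and is projective. The bundle $\Theta$ descends to an ample line bundle on $\cU_C$. If $C$ is smooth, the stable locus of $\cM$ is a $\mathbb G_m$-gerbe over a smooth open subset of $\cU_C$.
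\end{theorem}

It is customary to assume $d\gg0$ and $\alpha_x\ge0$. This is no restriction, since twisting by $\cO(x)$ adds $k$ to $\alpha_x$. The morphism $\psi:\cM^{ss}\to\cU_C$ has two standard properties of a projective good quotient.

\begin{itemize}
\item[(Q1)] $\psi^*:H^i(\cU_C,\Theta)\to H^i(\cM^{ss},\Theta)$ is an isomorphism for all $i$.
\item[(Q2)] (Semistable reduction.) Let $R\supset\C$ be a discrete valuation ring with fraction field $K$. Any $K$-point of $\cM^{ss}$ extends to an $R$-point of $\cM^{ss}$, after $R$ is replaced by a discrete valuation ring dominating it.
\end{itemize}

\begin{remark}
The limiting case $\sum_id_i(x)=k$, which \cite{Su1} allows, reduces to the previous one by a Hecke transformation. Put $F'=\ker(F\to Q_{x,1})$, with $Q'_{x,i}=\ker(Q_{x,i+1}\to Q_{x,1})$ and $d'_i=d_{i+1}$ for $1\le i<l$. Then $F\mapsto F'$ is a Grassmann bundle $\cM\to\cM'$; the forgotten datum is the quotient $\ker(F_x\to Q_{x,1})$ of $F'_x$. It pulls $\Theta$ back to $\Theta$, because $\lambda(F')=\lambda(F)\otimes\det Q_{x,1}$. It pulls the semistable locus back to the semistable locus, because $w(A\cap F')=w(A)$.

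After doing this at all such points, we take the moduli space of the new data as $\cU_C$. Properties (Q1) and (Q2) persist. Any good quotient of $\cM^{ss}$ to which $\Theta$ descends also satisfies (Q1), so this convention does not affect the theorems.
\end{remark}

\section{Extension of theta functions across the unstable locus}

Let $R\supset\C$ be a discrete valuation ring with uniformizer $t$ and fraction field $K$. Fix a $K$-point $F_K$ of $\cM$, and call any extension $G$ of it to $R$ a \emph{model}. We regard $G$ as a subsheaf of $F_K$ and write $G_0$ for its special fibre. The module $Q_{x,i}(G)$ is the image of $G_x$ in $Q_{x,i}(F_K)$, and $\Theta(G)$ is a lattice in the $K$-line $\Theta(F_K)$.

Let $A$ be a torsion free quotient of $G_0$. Then $G'=\ker(G\to A)$ is again a model, because $G'_0$ is an extension of $\ker(G_0\to A)$ by $A$. We have $\lambda(G')=t^{-\chi(A)}\lambda(G)$ and $\det G'_x=t^{\rk A}\det G_x$. Therefore $\Theta(G')=t^m\Theta(G)$, where
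\[
m=\sum_x\Big(\alpha_x\rk A+\sum_id_i(x)\operatorname{length}\frac{Q_{x,i}(G)}{Q_{x,i}(G')}\Big)-k\chi(A).\tag{2.1}
\]
Taking $A=G_0$ gives $\Theta(tG)=\Theta(G)$.

\begin{lemma}\label{L2.1}
If $F$ and $G$ are models and $F_0$ is semistable, then $\Theta(F)\subset\Theta(G)$.
\end{lemma}

\begin{proof}
Put $G^j=G\cap t^jF$. This is $G$ for $j\ll0$ and $t^jF$ for $j\gg0$. The sheaf $A=G^j/G^{j+1}$ embeds in $t^jF/t^{j+1}F\cong F_0$, so each step is a modification of the kind above. The induced map
\[
Q_{x,i}(G^j)/Q_{x,i}(G^{j+1})\longrightarrow Q_{x,i}(F_0)
\]
has the same image as $A$, so its source has length at least $e_{x,i}(A)$. By (1.1) and (2.1), the exponent of this step satisfies $m\ge w(A)\ge0$. Hence the lattices $\Theta(G^j)$ decrease from $\Theta(G)$ to $\Theta(t^jF)=\Theta(F)$.
\end{proof}

\begin{proposition}\label{P2.1}
If $\cN$ is normal and $\cN\to\cM$ is finite, then the restriction $H^0(\cN,\Theta)\to H^0(\cN^{ss},\Theta)$ is bijective.
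\end{proposition}

\begin{proof}
For injectivity we show that every section $s$ vanishes at every unstable point. Let $F$ be the sheaf at that point, and $A\subset F$ a saturated subsheaf with $w(A)<0$. Over $R=\C[[t]]$ take the constant family $G$ and the model $G'=\ker(G\to F/A)$. Formula (2.1) gives $m=w(F)-w(A)>0$. By finiteness, the constant $K$-point of $\cN$ extends to an $R$-point over $G'$. So the value of $s$ at our point, a constant in $\Theta(G)$, lies in $t^m\Theta(G)$ and is zero.

For surjectivity, let $s$ be a section on $\cN^{ss}$. Extend it by zero on the components of $\cN$ which miss $\cN^{ss}$. On the others, it suffices to show that $s$ has no pole along a prime divisor of a chart. Let $R$ be the local ring of the divisor and $G$ the family over it. After extending $R$, (Q2) gives a semistable model $F$ of $G_K$. By finiteness, the given $K$-point of $\cN$ extends to an $R$-point of $\cN^{ss}$ over $F$. Hence $s\in\Theta(F)\subset\Theta(G)$.
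\end{proof}

\section{The moduli stack on a nodal curve in codimension one}

In this section and the next, $C=X$. At the node, a torsion free sheaf $F$ of rank $r$ is isomorphic to $\cO^{r-b}\oplus\mathfrak m^{\oplus b}$ for a unique $b$, where $\mathfrak m$ is the maximal ideal. We call $b$ the \emph{defect} of $F$. Let $Z_b$ be the scheme of pairs of $b\times b$ matrices with $\bA\bB=\bB\bA=0$.

\begin{theorem}[{\cite[Huiti\`eme partie]{Se}, \cite[\S3]{Fa}, \cite{St}}]\label{T3.1}
The complete local ring of a chart of $\cM$ at a sheaf of defect $b$, and that of $Z_b$ at the origin, become isomorphic after formal variables are adjoined. The defect corresponds to the function $b-\rk\bA-\rk\bB$. The scheme $Z_b$ is reduced.
\end{theorem}

Let $\cW\subset\cM$ be the reduced locus of positive defect. Let $\cM_\circ$ be the open locus of defect at most one, and put $\cW_\circ=\cW\cap\cM_\circ$. As $Z_1=\{uv=0\}$, the stack $\cM_\circ$ is smooth except for two branches crossing normally along $\cW_\circ$.

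The group $GL_b\times GL_b$ acts on $Z_b$ by $(\beta\bA\gamma^{-1},\gamma\bB\beta^{-1})$. The pairs of ranks $(p,q)$, with $p+q\le b$, form an orbit of dimension $b^2-(b-p-q)^2$, whose closure contains the pairs of smaller ranks. So the complements of $\cM_\circ$ in $\cM$ and of $\cW_\circ$ in $\cW$ have codimension at least $4$ and $3$ in every component. The same then holds in the normalizations $\widehat\cM$ and $\widehat\cW$.

The next lemma is also a consequence of the known Cohen--Macaulay property of $Z_b$, but a direct proof is short.

\begin{lemma}\label{L3.1}
The restriction $H^i(\cM^{ss},\Theta)\to H^i(\cM_\circ^{ss},\Theta)$ is bijective for $i=0$ and injective for $i=1$.
\end{lemma}

\begin{proof}
By the Leray spectral sequence, it is enough to show that the direct image of $\cO_{\cM_\circ}$ is $\cO_\cM$. This property is preserved by flat base change and detected by faithfully flat base change. By Theorem \ref{T3.1}, we must therefore show that each regular function $f$ on $Z_\circ=\{\rk\bA+\rk\bB\ge b-1\}$ extends to $Z_b$. By complete reducibility we may assume that $f$ is a highest weight vector, for the Borel subgroup in which $\beta$ is lower and $\gamma$ is upper triangular.

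For $0\le p\le b$ put $o_p=(\diag(1^p,0^{b-p}),\diag(0^p,1^{b-p}))$. By Gaussian elimination, the union of the Borel orbits of the $o_p$ is dense. So $f$ is determined by its character and the numbers $c_p=f(o_p)$. Diagonal pairs $(\beta,\beta)$ fix every $o_p$. Hence the character is $\prod(\beta_{ii}/\gamma_{ii})^{m_i}$, and $m_1\ge\dots\ge m_b$ by dominance.

For $1\le p\le b$, the nodal curve
\[
\bA=\diag(1^{p-1},u,0^{b-p}),\qquad\bB=\diag(0^{p-1},v,1^{b-p}),\qquad uv=0,
\]
lies in $Z_\circ$. On its two branches $f$ equals $c_pu^{m_p}$ and $c_{p-1}v^{-m_p}$. Regularity at the origin gives
\[
m_p>0\Rightarrow c_{p-1}=0,\qquad m_p=0\Rightarrow c_{p-1}=c_p,\qquad m_p<0\Rightarrow c_p=0.
\]
Since $(m_i)$ is non-increasing, these conditions determine $f$ up to a scalar.

The upper left $i\times i$ minor of $\bA$ has weight $(1^i,0^{b-i})$, and the lower right $j\times j$ minor of $\bB$ has weight $(0^{b-j},(-1)^j)$. If exactly $p$ of the $m_i$ are positive, then $(m_i)$ is the weight of a monomial in the minors with $i\le p$ and $j\le b-p$. This monomial equals $1$ at $o_p$. So $f$ is a multiple of it, and extends to $Z_b$.
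\end{proof}

Let $\cB$ be the stack of vector bundles $E$ of rank $r$ and degree $d$ on $\wX$, with flags at $I$. Let $\cG\to\cB$ be the Grassmann bundle of $r$-dimensional quotients
\[
q=(q_1,q_2):E_{x_1}\oplus E_{x_2}\to Q .
\]
Following \cite{B}, define $\phi:\cG\to\cM$ by $F=\ker(\pi_*E\to Q)$. Let $\cD_j\subset\cG$ be the divisor $\det q_j=0$. It is normal, being smooth-locally the hypersurface of singular matrices. Let $\cG_\circ$ be the open set where $\dim\ker q_1+\dim\ker q_2\le1$. Its complement has codimension at least two in the smooth stack $\cG$.

\begin{proposition}\label{P3.1}
We have $\cG_\circ=\phi^{-1}(\cM_\circ)$, and $\cG_\circ\to\cM_\circ$ is the normalization. For $j=1,2$, the map $\cD_j\cap\cG_\circ\to\cW_\circ$ has an inverse $\sigma_j$. On $\cM_\circ$ there is an exact sequence
\[
0\longrightarrow\Theta\longrightarrow\phi_*\phi^*\Theta\xrightarrow{\ \sigma_2^*-\sigma_1^*\ }\Theta|_{\cW_\circ}\longrightarrow0.\tag{3.1}
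\]
\end{proposition}

\begin{proof}
Let $F$ have defect $b$, and put $N=\pi^*F/\text{torsion}$. The local form of $F$ shows that
\[
F=\ker\big((p_1,p_2):\pi_*N\to P\big),\tag{3.2}
\]
where $\dim P=r-b$ and both $p_j:N_{x_j}\to P$ are onto. If $F=\phi(E,q)$, then $N$ is the subsheaf of $E$ generated by $F$. It consists of the sections whose value at each $x_j$ lies in the projection of $\ker q$ to $E_{x_j}$. Hence
\[
b=\operatorname{length}(E/N)=\dim\ker q_1+\dim\ker q_2 ,
\]
which proves the first assertion. Over the locus $b=0$, the map $\phi$ is an isomorphism, with inverse given by $E=\pi^*F$.

Let $b=1$. A point of the fibre over $F$ is a bundle $E\supset N$ with $E/N$ of length one and $\pi_*E(-x_1-x_2)\subset F$. Such an $E$ is obtained by allowing a simple pole at one point $x_j$ along a line in $N_{x_j}$, and the last condition says that this line is $\ker p_j$. So the fibre has exactly two points. The one with pole at $x_2$ lies in $\cD_1$, and the one with pole at $x_1$ lies in $\cD_2$.

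In any family, $(E,q)$ is determined by $F$ and its locally free quotient $F|_{x_0}\to\ker q$. Indeed, the kernel of $F\to\ker q$ is $\pi_*E(-x_1-x_2)$, and $\pi_*$ is fully faithful on families of vector bundles. So $\cG$ maps by a monomorphism to a relative Grassmannian over $\cM$, and $\phi$ is representable and separated.

By Zariski's main theorem, the smooth stack $\cG_\circ$ is now open in the normalization of $\cM_\circ$. Both have two points over each point of $\cW_\circ$, so they coincide. For a normal crossing, the preimage of the double locus is an \'etale double cover of it. Here the two sheets are the $\cD_j\cap\cG_\circ$. Finally, (3.1) is locally the normalization sequence of $\{uv=0\}$.
\end{proof}

\section{Gluing and the factorization theorem}

Let $E_1,E_2$ be vector spaces of dimension $r$. Let $Gr$ be the Grassmannian of $r$-dimensional quotients $Q$ of $E_1\oplus E_2$, with its divisors $D_j=\{\det q_j=0\}$. For non-increasing $\mu\in\Z^r$ put $M_\mu=\mathbb S_\mu E_1\otimes\mathbb S_{\mu^*}E_2$, where $\mathbb S_\mu$ denotes the irreducible representation of highest weight $\mu$.

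\begin{lemma}\label{L4.1}
As a representation of $GL(E_1)\times GL(E_2)$,
\[
H^0(Gr,(\det Q)^k)=\bigoplus_{0\le\mu_r\le\dots\le\mu_1\le k}M_\mu .
\]
Restriction of sections to $D_2$ is onto, and its kernel is the sum of the $M_\mu$ with $\mu_1<k$.
\end{lemma}

\begin{proof}
We have $Gr\smallsetminus D_2=\Hom(E_1,E_2)$, and $Q=E_2$ on this set. By the Peter--Weyl theorem, the sections over $Gr\smallsetminus(D_1\cup D_2)=\operatorname{Isom}(E_1,E_2)$ form the sum of all the $M_\mu$, each taken once. By Cauchy's formula, $M_\mu$ is regular on $Gr\smallsetminus D_2$ exactly when $\mu_r\ge0$. By symmetry it is regular on $Gr\smallsetminus D_1$ exactly when $k-\mu_1\ge0$. These two sets cover $Gr$ up to codimension two, which proves the formula for all $k\ge0$.

The kernel of the restriction is $\det E_2\otimes H^0(Gr,(\det Q)^{k-1})$, and the formula for $k-1$ identifies it. The restriction is onto because $H^1(Gr,(\det Q)^{k-1})=0$.
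\end{proof}

On $\cG$ we have $\lambda(F)=\lambda(E)\otimes\det Q$, so $\Theta$ is $(\det Q)^k$ times a line bundle from $\cB$. Let $\cM^\mu\to\cB$ be the stack of parabolic bundles for the data (4) of the Introduction. By the Borel--Weil--Bott theorem, $\Theta$ has no higher direct images on $\cB$, either from $\cG$ or from $\cM^\mu$. By the same theorem, its direct image from $\cM^\mu$ is the summand of its direct image from $\cG$ that corresponds to $M_\mu$. Hence
\[
H^i(\cG,\Theta)=\bigoplus_{0\le\mu_r\le\dots\le\mu_1\le k}H^i(\cM^\mu,\Theta).\tag{4.1}
\]
For $i=0$ we write this as $V=\bigoplus V_\mu$. Proposition \ref{P2.1} and (Q1) give $V_\mu=H^0(\cU^\mu_{\wX},\Theta)$. Put
\[
V'=\bigoplus_{\mu_1<k}V_\mu,\qquad V''=\bigoplus_{\mu_1=k}V_\mu,\qquad W=H^0(\cW_\circ,\Theta).
\]

\begin{lemma}\label{L4.2}
The map $\sigma_2^*:V\to W$ is zero on $V'$ and maps $V''$ isomorphically onto $W$.
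\end{lemma}

\begin{proof}
By Lemma \ref{L4.1}, restriction to $\cD_2$ kills $V'$ and identifies $V''$ with $H^0(\cD_2,\Theta)$. The map $\sigma_2$ identifies $\cW_\circ$ with a dense open part of $\cD_2$, so it remains to extend a section from $\cW_\circ$ to $\cD_2$. It extends to $\widehat\cW$, where the complement of $\cW_\circ$ has codimension at least three. Since $\cD_2$ is normal, $\cD_2\to\cW$ lifts to $\widehat\cW$, and we pull the extension back.
\end{proof}

Thus there is a unique linear map $\tau:V\to V''\subset V$ with $\sigma_1^*=\sigma_2^*\circ\tau$. We grade $V$ by giving $V_\mu$ the degree $|\mu|$.

\begin{lemma}\label{L4.3}
The map $\tau$ raises degrees by $k$. In particular it is nilpotent.
\end{lemma}

\begin{proof}
Write a point $F$ of $\cW_\circ$ as in (3.2), and let $F^{(t)}$ be the kernel of $(tp_1,p_2)$, for $t\in\C^*$. The equality $\lambda(F^{(t)})=\lambda(N)\otimes\det P$ identifies all the lines $\Theta(F^{(t)})$. Say that $u\in W$ has degree $m$ if $u(F^{(t)})=t^mu(F)$ for all $F$ and $t$. Nonzero elements of different degrees are linearly independent.

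If $\sigma_j(F)=(E,q_1,q_2)$, then $N\subset E$, $P\subset Q$, and $\sigma_j(F^{(t)})=(E,tq_1,q_2)$. A section $s\in V_\mu$ is homogeneous of degree $|\mu|$ in $q_1$, as the action of the scalars of $GL(E_1)$ on $M_\mu$ shows. That is,
\[
s(E,tq_1,q_2)=t^{|\mu|}s(E,q_1,q_2)
\]
when the lines $\lambda(F^{(t)})$ are identified through
\[
\lambda(E)\otimes\det Q=\lambda(N)\otimes\det P\otimes\Hom(E/N,Q/P).
\]
To pass to the previous identification, one trivializes the last factor by the isomorphism $E/N\to Q/P$ which $(tq_1,q_2)$ induces. For $j=1$, the sheaf $E/N$ is supported at $x_2$, and this isomorphism does not depend on $t$. For $j=2$, it is supported at $x_1$, and the isomorphism is proportional to $t$.

Since $\Theta$ contains $\lambda$ to the power $k$, it follows that $\sigma_1^*s$ has degree $|\mu|$ and $\sigma_2^*s$ has degree $|\mu|-k$. Now compare degrees in $\sigma_2^*(\tau s)=\sigma_1^*s$. As $\sigma_2^*$ is injective on $V''$, the element $\tau s$ is homogeneous of degree $|\mu|+k$. Degrees in $V$ lie between $0$ and $rk$, so $\tau^{r+1}=0$.
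\end{proof}

\begin{theorem}\label{T4.1}
Pull-back to $\cG^{ss}$, extension to $\cG$ and projection to $V'$ give an isomorphism
\[
H^0(\cU_X,\Theta)\xrightarrow{\ \sim\ }V'=\bigoplus_{0\le\mu_r\le\dots\le\mu_1\le k-1}H^0(\cU^\mu_{\wX},\Theta).
\]
Moreover, the pull-back $H^1(\cU_X,\Theta)\to H^1(\cG^{ss},\Theta)$ is injective.
\end{theorem}

\begin{proof}
Apply Proposition \ref{P2.1} to $\widehat\cM$ and $\widehat\cW$. On a normal stack, removing a closed set of codimension at least two does not change sections. Therefore
\[
H^0(\cG_\circ^{ss},\Theta)=H^0(\cG_\circ,\Theta)=V,\qquad H^0(\cW_\circ^{ss},\Theta)=W.
\]
Restrict (3.1) to $\cM_\circ^{ss}$ and take cohomology. With Lemma \ref{L3.1} and (Q1), we obtain the exact sequence
\[
0\to H^0(\cU_X,\Theta)\to V\xrightarrow{\ \delta\ }W\to H^1(\cM_\circ^{ss},\Theta)\to H^1(\cG_\circ^{ss},\Theta),
\]
where $\delta=\sigma_2^*-\sigma_1^*=\sigma_2^*\circ(1-\tau)$.

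By Lemma \ref{L4.3}, $1-\tau$ is an automorphism of $V$. By Lemma \ref{L4.2}, it carries $\ker\delta$ onto $V'$, and $\delta$ is surjective. On $\ker\delta$ the map $1-\tau$ is the projection to $V'$, because $\tau$ takes values in $V''$. This proves the first assertion.

Since $\delta$ is surjective, the last arrow of the sequence is injective. By Lemma \ref{L3.1}, so is $H^1(\cU_X,\Theta)\to H^1(\cG_\circ^{ss},\Theta)$, and this map factors through $H^1(\cG^{ss},\Theta)$.
\end{proof}

\section{A codimension estimate and the vanishing theorem}

We first use Lemma \ref{L2.1} again, to remove semistability from the problem. Here $C$ may be smooth or nodal.

\begin{lemma}\label{L5.1}
Let $\cN$ be a smooth connected stack over $\cM$. The pull-back $H^1(\cU_C,\Theta)\to H^1(\cN^{ss},\Theta)$ factors through $H^1(\cN,\Theta)$.
\end{lemma}

\begin{proof}
We may assume $\cN^{ss}\ne\emptyset$. Let $\cN'$ be the normalization of the closure in $\cN\times\cU_C$ of the graph of $\cN^{ss}\to\cU_C$. Let $p:\cN'\to\cN$ and $f:\cN'\to\cU_C$ be the projections. The map $p$ is proper and is an isomorphism over $\cN^{ss}$.

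The isomorphism $f^*\Theta\cong p^*\Theta$ over $\cN^{ss}$ extends to a homomorphism $f^*\Theta\to p^*\Theta$ on $\cN'$. To see this, let $R$ be the local ring of a prime divisor on a chart of $\cN'$, and $G$ the family over $R$ given by $p$. After extending $R$, choose a semistable model $F$ of $G_K$. Since $\cU_C$ is separated, $\psi(F)$ is the $R$-point given by $f$. So over $R$ we have $f^*\Theta=\Theta(F)\subset\Theta(G)=p^*\Theta$, and there is no pole.

Next, $p_*\cO=\cO$ and $R^1p_*\cO=0$. For the second equality, work on a chart and take a resolution $p'$ of $\cN'$. Then $p'_*\cO=\cO$, so $R^1p_*\cO$ embeds in $R^1(pp')_*\cO$, which vanishes for a proper birational morphism of smooth varieties. The required factorization is now
\[
H^1(\cU_C,\Theta)\to H^1(\cN',f^*\Theta)\to H^1(\cN',p^*\Theta)=H^1(\cN,\Theta)\to H^1(\cN^{ss},\Theta).\qedhere
\]
\end{proof}

Now let $C$ be smooth and $r\ge2$. Choose points $z_1,\dots,z_n$ outside $I$. Let $\cM_n\to\cM$ be the $(\mathbb P^{r-1})^n$-bundle which parametrizes a one-dimensional quotient of each $F_{z_j}$. We treat these quotients as flags with $r_1(z_j)=1$ and $d_1(z_j)=0$. At all points, old and new, put $r_0=0$, $r_{l+1}=r$ and
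\[
\bar k=k+2r,\qquad\bar d_i(x)=d_i(x)+r_{i+1}(x)-r_{i-1}(x).
\]
Then $\sum_i\bar d_i(x)<\bar k$ and $\bar d_1(z_j)=r$. Since $\sum_i(r_{i+1}-r_{i-1})r_i=rr_l$ is divisible by $r$, there are integers $\bar\alpha_x$ for which the new data satisfy $(*)$. We write $\bar w$, $\bar\Theta$ and $\bar\cU$ for their function (1.1), theta bundle and moduli space.

\begin{lemma}\label{L5.2}
For large $n$, the points of $\cM_n$ which are not $\bar w$-stable have codimension at least two.
\end{lemma}

\begin{proof}
Such a point has a subbundle $A$ of rank $0<a<r$ with $\bar w(A)\le0$. Put $c=r\deg A-ad$ and $\epsilon=r/\bar k<\frac12$. Suppose that $A$ maps to zero in exactly $m$ of the $n$ new quotients. By (1.1),
\[
c\ \ge\ \sum_{x,i}\frac{\bar d_i(x)}{\bar k}\big(re_{x,i}(A)-ar_i(x)\big)\ \ge\ \epsilon\big((n-m)(r-a)-ma\big)-r^2|I|.
\]
The stack of pairs $A\subset F$ with given $a$ and $c$ has the dimension of the stack of bundles $F$, plus
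\[
\chi(A^\vee\otimes F/A)=-c-a(r-a)(g-1).
\]
Each of the $m$ quotients which kill $A$ is subject to $a$ conditions. So the points in question lie in countably many families, each of codimension at least
\[
c+a(r-a)(g-1)+ma\ \ge\ \epsilon(n-m)(r-a)+(1-\epsilon)ma-r^2(|I|+1).
\]
The right side is at least $\epsilon n-r^2(|I|+1)$.
\end{proof}

\begin{proposition}\label{P5.1}
If $C$ is smooth, then $H^1(\cM,\Theta)=0$.
\end{proposition}

\begin{proof}
For $r=1$ this is the vanishing of $H^1$ for an ample bundle on the Jacobian. Let $r\ge2$, and take $n\ge1$ as in Lemma \ref{L5.2}.

We first pass to a smooth projective variety. Increase $\bar d_1(z_1)$ by $1/r$. For $0<\rk A<r$, this changes the second expression (1.1) for $\bar w(A)\in\frac1r\Z$ by a nonzero amount of absolute value less than $1/r$. So for the perturbed weights
\[
\bar w\text{-stable}\ \Rightarrow\ \text{stable}\ \Leftrightarrow\ \text{semistable}\ \Rightarrow\ \bar w\text{-semistable}.
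\]
By Theorem \ref{T1.1}, applied after clearing denominators, their moduli space $Y$ is smooth and projective. The gerbe over $Y$ is trivial, because scalars act with weight one on the quotient line at $z_1$. Thus $Y\times B\mathbb G_m$ is open in $\cM_n$, and its complement has codimension at least two. Scalars act trivially on $\Theta$ by $(*)$, so
\[
H^1(\cM,\Theta)=H^1(\cM_n,\Theta)\hookrightarrow H^1(Y,\Theta).
\]
The morphism $Y\to\bar\cU$ is injective on the dense set of $\bar w$-stable points, so $\bar\Theta$ is nef and big on $Y$. By the Kawamata--Viehweg theorem \cite[Theorem 2.64]{KM}, $H^1(Y,\Theta)$ vanishes if $\Theta-K_Y$ is nef and big. We check this in $H^2(Y,\mathbb Q)$.

Let $F$ be the universal bundle and $p:C\times Y\to Y$ the projection. The class $h=c_1(F_x)$ does not depend on $x$. Put
\[
\Lambda=p_*\big(c_1(F)^2-2r\operatorname{ch}_2(F)\big),\quad
\vartheta=dh-\tfrac12p_*c_1(F)^2,\quad
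\xi_{x,i}=c_1(Q_{x,i})-\tfrac{r_i(x)}r\,h .
\]
Grothendieck--Riemann--Roch gives $\lambda(F)=(g-1)h-p_*\operatorname{ch}_2(F)$ and $\lambda(\operatorname{End}F)=\Lambda$. The latter is the anticanonical class of the stack of bundles, whose tangent complex is $R\Gamma(\operatorname{End}F)[1]$. Using $(*)$ and the usual formula for the canonical class of a flag bundle, we get
\[
\Theta=\frac k{2r}\Lambda+\sum_{x,i}d_i(x)\xi_{x,i}+\frac kr\vartheta,\qquad
-K_Y=\Lambda+\sum_{x,i}\big(r_{i+1}(x)-r_{i-1}(x)\big)\xi_{x,i}.
\]
Put $\Pi=\frac{\bar k}{2r}\Lambda+\sum\bar d_i(x)\xi_{x,i}$. Then $\bar\Theta=\Pi+\frac{\bar k}r\vartheta$, and
\[
\Theta-K_Y=\Pi+\frac kr\vartheta=\frac k{\bar k}\,\bar\Theta+\frac{2r}{\bar k}\,\Pi .
\]

It remains to see that $\Pi$ is nef. Let $Y_L\subset Y$ be the locus where $\det F$ is a fixed line bundle $L$. On $C\times Y_L$ we have $c_1(F)=d\,[\mathrm{pt}]+h$. So on $Y_L$ the class $\vartheta$ is zero, and $\Pi=\bar\Theta$ is nef. Tensor product defines a surjection $Y_L\times\operatorname{Pic}^0(C)\to Y$. The classes $\Lambda$ and $\xi_{x,i}$ do not change when a family is tensored with a line bundle. Hence $\Pi$ pulls back to $\mathrm{pr}_1^*(\Pi|_{Y_L})$, which is nef, and so $\Pi$ is nef.
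\end{proof}

\begin{theorem}\label{T5.1}
For $C$ smooth or $C=X$, of any genus, $H^1(\cU_C,\Theta)=0$.
\end{theorem}

\begin{proof}
Take $\cN=\cM$ if $C$ is smooth, and $\cN=\cG$ if $C=X$. The map $H^1(\cU_C,\Theta)\to H^1(\cN^{ss},\Theta)$ is injective, by (Q1) in the first case and by Theorem \ref{T4.1} in the second. By Lemma \ref{L5.1} it factors through $H^1(\cN,\Theta)$. This group is zero by Proposition \ref{P5.1}, applied in the second case to each summand of (4.1).
\end{proof}

\end{document}
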